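\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Commutativity and singular values of Dunkl operators]{Commutativity and Singular Values of Dunkl Operators by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunkl and Opdam proved that the Dunkl operators of a finite complex reflection
group commute, and they found the singular parameters of the groups $G(m,p,N)$.
Both results receive short self-contained proofs here. The commutativity comes
from a commutator identity in the deformed De Rham complex. The singular set is
found by induction on $N$, using the leading coefficient of a singular
polynomial in one variable. No use is made of Jack polynomials, norm formulae,
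shift operators or Hecke algebras, and the case of the symmetric group is proved
along with the others.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group generated by complex reflections of a complex vector
space $V$, and let $P$ be the ring of polynomial functions on $V$. Extending the
construction of \cite{D1} for real groups, Dunkl and Opdam \cite{DO} attached to
$G$ a deformation $T_\xi(k)$ of the directional derivatives on $P$. The parameter
$k$ is called \emph{singular} when these operators have a common null vector
which is not constant. The two main results of \cite{DO} are the following.
\begin{enumerate}
\item[(i)] For every $G$ and every $k$, the operators $T_\xi(k)$ commute.
\item[(ii)] For $G(m,1,N)$, the parameter $(\kappa_0,\dots,\kappa_{m-1})$ is
singular if and only if
\[
r+m(n-1)\kappa_0+m\kappa_{r\bmod m}=0
\]
for some integers $1\le n\le N$ and $r\ge1$ with $mn\nmid r$. The answer for
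$G(m,p,N)$ follows by specializing the parameters.
\end{enumerate}
In (ii) we have merged the two families of hyperplanes listed in \cite{DO} into
one formula. We prove both statements directly from the definition of the
operators, as Theorems \ref{thm:comm} and \ref{thm:sing}.

The proof of (ii) starts from a simple observation. In a singular polynomial,
choose a variable which carries the largest exponent. The leading coefficient in
that variable is annihilated by the Dunkl operators of the remaining $N-1$
variables. So if a parameter is singular in $N$ variables but not in $N-1$,
every singular polynomial contains a pure power $x_i^r$. Evaluating the equation
$T_if=0$ at the $i$-th unit vector then produces the linear form in (ii), with
$n=N$. A comparison of coefficients rules out $mn\mid r$. In the other
direction, one generating function and one intersection of ideals show that all
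the hyperplanes occur.

The earlier proofs of (ii) need considerably more. In \cite{DO} a second
commuting family of operators is diagonalized by nonsymmetric Jack polynomials,
the norms of all the eigenfunctions are computed, and the parameters at which
the eigenfunctions have poles are treated separately. The result for the
symmetric group is taken from Dunkl, de Jeu and Opdam \cite{DJO}. A second proof
in \cite{DO} goes through shift operators, following \cite{DJO}. Griffeth
\cite{G} later developed a calculus of intertwining operators for the same
eigenfunctions. Griffeth and Juteau \cite{GJ} obtained (ii) from a theorem on
all complex reflection groups, whose proof uses parabolic induction, the
Knizhnik--Zamolodchikov functor and Schur elements. These methods yield further
information, such as the norm formulae of \cite{DO}, which we neither need nor
reprove.

For (i), the argument of \cite{DO} constructs an intertwining operator for
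generic $k$, and another proof follows from the Poincar\'e--Birkhoff--Witt
theorem of \cite{EG}. The simplest proof known to us is in the lectures of
Etingof and Ma \cite[\S2.5]{EM}. It computes $[T_\xi,x]$ and
$[[T_\xi,x],T_\eta]$ in terms of roots, coroots and eigenvalues, and concludes
that $[T_\xi,T_\eta]$ commutes with multiplication by $x$ and hence vanishes. We
keep this last step. Working with the deformed differential of \cite{DO}, we
replace the two computations by identities which reduce to two evident cases.
The proof in \cite{EM} is already very short, so for (i) we save calculation but
not length. The substantial simplification is in (ii).

Several ingredients of our proof of (ii) have predecessors. The polynomials of
Proposition \ref{prop:gen} are due to Dunkl \cite{D2} for $m=1$. For general $m$
they appear as residues in Chmutova and Etingof \cite{CE}, who credit \cite{DO}.
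Proposition \ref{prop:up} is an elementary substitute for the parabolic
induction of \cite{BE}, close in spirit to the invariant ideals of Feigin
\cite{F}. Leading monomials of singular polynomials were studied by Dunkl
\cite{D3}, using Murphy elements and Jack polynomials. Equation \eqref{eq:kz} is
the Knizhnik--Zamolodchikov system for the reflection representation of $S_N$;
singular polynomials of this type are the subject of \cite{FS}. We have not seen
the induction of Subsection \ref{sub:nec} elsewhere. None of these works is
needed to follow the proofs.

\section{Dunkl operators for a general reflection group}

\subsection{The operators}
Let $\mathcal A$ be the set of reflection hyperplanes of $G$. For
$H\in\mathcal A$ choose $\alpha_H\in V^*$ with kernel $H$, and let $G_H$ be the
pointwise stabilizer of $H$, a cyclic group of order $e_H$. Given complex
numbers $k_{H,i}$ which depend only on $i$ and on the $G$-orbit of $H$, put
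\[
a_H=\sum_{i=1}^{e_H-1}k_{H,i}\sum_{g\in G_H}\det(g)^i\,g,\qquad
T_\xi=\partial_\xi+\sum_{H\in\mathcal A}\frac{\alpha_H(\xi)}{\alpha_H}\,a_H
\qquad(\xi\in V).
\]
We use only two properties of the elements $a_H$. The first is that
$ga_Hg^{-1}=a_{gH}$, whence $gT_\xi g^{-1}=T_{g\xi}$. The second is that $a_H$
is a linear combination of the elements $1-s$ with $s\in G_H$. Thus
$T_\xi-\partial_\xi$ is a linear combination of divided differences
$\Delta_s=\alpha_H^{-1}(1-s)$. In particular $T_\xi$ acts on $P$ and lowers
degrees by one.

\subsection{Commutativity}
The group $G$ acts by automorphisms on the algebra of rational differential
forms on $V$. We identify a form with the operator of left multiplication by
it, and define
\[
\omega_H=\frac{d\alpha_H}{\alpha_H},\qquad
D=d+\sum_{H\in\mathcal A}\omega_Ha_H,\qquad z=\sum_{H\in\mathcal A}a_H .
\]
Conjugation by $G$ permutes the terms $\omega_Ha_H$. Hence $D$ commutes with
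$G$, and so with $z$.

\begin{lem}\label{lem:key}
For $x\in V^*$, the operator $D$ anticommutes with $dx$, and
\[
[D,x]=dx+[z,dx].
\]
\end{lem}

\begin{proof}
The operator $d$ anticommutes with $dx$, and $[d,x]=dx$. It remains to show that
$A=\omega_Ha_H$ anticommutes with $dx$ and satisfies $[A,x]=[a_H,dx]$. By
linearity we may assume that $x$ is $G_H$-invariant or that $x=\alpha_H$. In the
first case $x$ and $dx$ commute with $a_H$, and both claims are clear. In the
second case $x\omega_H=dx$ and $\omega_H\wedge dx=0$. Since $\omega_H$ is
$G_H$-invariant we also have $A=a_H\omega_H$, and therefore
\[
Ax=a_H\,dx,\qquad xA=dx\,a_H,\qquad A\,dx=dx\,A=0.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:comm}
For every parameter $k$, the operators $T_\xi$ commute with one another.
\end{thm}

\begin{proof}
As $D$ commutes with $z$ and anticommutes with $dx$, the lemma shows that it
anticommutes with $[D,x]$. This says that $[D^2,x]=0$. Hence $D^2f=fD^21=0$ for
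all $f\in P$. In linear coordinates $Df=\sum_jT_jf\,dx_j$, so that
\[
0=D^2f=\sum_{i<j}[T_i,T_j]f\;dx_i\wedge dx_j.\qedhere
\]
\end{proof}

Since $D^2$ also commutes with each $dx$, it vanishes on all polynomial forms.

\subsection{Singular polynomials}
\begin{dfn}
A singular polynomial is a nonzero homogeneous polynomial of positive degree
which is annihilated by every $T_\xi$. The parameter $k$ is singular if such a
polynomial exists.
\end{dfn}

The group $G$ permutes the singular polynomials. By the rule
$\Delta_s(pq)=p\,\Delta_sq+(\Delta_sp)\,sq$, the ideal which they generate is
therefore stable under all the $T_\xi$.

In \cite[\S3.4]{DO} the singular set is described through the radical of the
contravariant pairing, which is the space
\[
\operatorname{Rad}(k)=\{q\in P:\ (T^\alpha q)(0)=0
\text{ for all multi-indices }\alpha\}.
\]
We recall why the two descriptions agree.

\begin{prop}\label{prop:equiv}
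These conditions are equivalent:
\begin{enumerate}
\item[(i)] $k$ is singular;
\item[(ii)] $\operatorname{Rad}(k)\ne0$;
\item[(iii)] some nonzero graded subspace of $P$, not containing $1$, is stable
under all the $T_\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
A singular polynomial lies in the radical. A nonzero radical is a subspace as in
(iii). In such a subspace, a nonzero homogeneous element of least degree is
singular.
\end{proof}

\section{The family $G(m,p,N)$}

\subsection{Notation and statement}
Fix $m\ge1$. The group $W=G(m,1,N)$ acts on $P=\mathbb C[x_1,\dots,x_N]$ by
permuting the variables and multiplying them by $m$-th roots of unity. The
letter $\zeta$ always runs over these roots. For $i\ne j$ let
$\sigma_{ij}^\zeta$ be the reflection which replaces $x_i$ by $\zeta x_j$ and
$x_j$ by $\zeta^{-1}x_i$. The parameter is
$\kappa=(\kappa_0,\dots,\kappa_{m-1})\in\mathbb C^m$, and the subscript of
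$\kappa_r$ is read modulo $m$. Let $K_i$ multiply the monomial $x^\alpha$ by
$\kappa_{\alpha_i}$ if $m\nmid\alpha_i$, and by $0$ if $m\mid\alpha_i$. With the
normalization of \cite[\S3.1]{DO}, the Dunkl operators are
\begin{equation}\label{eq:T}
T_i=\frac{\partial}{\partial x_i}
+\kappa_0\sum_{j\ne i}\sum_\zeta\frac1{x_i-\zeta x_j}\,(1-\sigma_{ij}^\zeta)
+\frac m{x_i}K_i .
\end{equation}
We write $e_1,\dots,e_N$ for the unit vectors and put $y_i=x_i^m$. Let
$\Sigma_N\subset\mathbb C^m$ be the set of singular parameters in $N$ variables,
so that $\Sigma_0=\emptyset$. Finally, put
\[
L_n(r)=r+m(n-1)\kappa_0+m\kappa_r .
\]
Note that $L_n(r)=r+mn\kappa_0$ when $m\mid r$.

\begin{thm}\label{thm:sing}
The parameter $\kappa$ lies in $\Sigma_N$ if and only if $L_n(r)=0$ for some
integers $1\le n\le N$ and $r\ge1$ with $mn\nmid r$.
\end{thm}

The cases $m\mid r$ and $m\nmid r$ give, respectively, the two sets of
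\cite[\S3.4]{DO}:\footnote{In the preprint of \cite{DO} the range in
$\mathcal K_0$ is misprinted as $2\le j-1\le n\le N$. The argument there uses
the singular values of $S_N$, which are the ones displayed here.}
\begin{align*}
\mathcal K_0&=\{\kappa:\ \kappa_0+\tfrac jn\in\mathbb Z_{\le0}
\text{ for some }1\le j<n\le N\},\\
\mathcal K_1&=\{\kappa:\ n\kappa_0+\tfrac im+\kappa_i\in\mathbb Z_{\le0}
\text{ for some }0\le n<N,\ 1\le i<m\}.
\end{align*}

\begin{rem}
\upshape
In $G(m,p,N)$ the stabilizer of the hyperplane $x_i=0$ has order $m/p$. The
Dunkl operators of this group are thus the operators \eqref{eq:T} in which
$\kappa_s$, for $1\le s<m$, depends only on $s$ modulo $m/p$ and vanishes when
$m/p$ divides $s$. Singularity depends only on the operators, so the theorem
covers $G(m,p,N)$. As in \cite{DO}, all the $\sigma_{ij}^\zeta$ carry the same
parameter; this is automatic unless $N=2$ and $p$ is even.
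\end{rem}

\subsection{Necessity}\label{sub:nec}
Throughout this subsection we assume that $\kappa\notin\Sigma_{N-1}$, and that
$f$ is a singular polynomial of degree $r$ in $N$ variables. We show that
$L_N(r)=0$ and $mN\nmid r$.

\begin{lem}\label{lem:top}
We have $f(e_i)\ne0$ for some $i$.
\end{lem}

\begin{proof}
Let $a$ be the largest exponent with which any variable occurs in $f$. After
permuting the variables we can write
\[
f=x_N^a\,g(x_1,\dots,x_{N-1})+(\text{lower powers of }x_N),\qquad g\ne0.
\]
Let $j<N$. By the choice of $a$, the polynomial $f-\sigma_{jN}^\zeta f$ has
degree at most $a$ in $x_N$, so its quotient by $x_j-\zeta x_N$ has degree less
than $a$ in $x_N$. The coefficient of $x_N^a$ in $T_jf$ is therefore $T_j'g$,
where $T_j'$ is the Dunkl operator in $N-1$ variables. Thus every $T_j'$
annihilates $g$. Since $\kappa\notin\Sigma_{N-1}$, the homogeneous polynomial
$g$ is a constant. Hence $a=r$ and $f(e_N)=g\ne0$.
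\end{proof}

\begin{lem}\label{lem:eval}
We have $L_N(r)=0$. If $m\mid r$, then also $\sum_jf(e_j)=0$.
\end{lem}

\begin{proof}
Evaluate $T_if$ at $e_i$, using $(\sigma_{ij}^\zeta f)(e_i)=\zeta^{-r}f(e_j)$.
This gives
\[
0=(T_if)(e_i)=
\begin{cases}
L_N(r)f(e_i)&\text{if }m\nmid r,\\
L_N(r)f(e_i)-m\kappa_0\sum_{j=1}^Nf(e_j)&\text{if }m\mid r.
\end{cases}
\]
In the second case, summing over $i$ yields $r\sum_jf(e_j)=0$. So in both cases
$L_N(r)f(e_i)=0$ for all $i$, and Lemma \ref{lem:top} applies.
\end{proof}

\begin{lem}\label{lem:int}
The degree $r$ is not divisible by $mN$.
\end{lem}

\begin{proof}
Suppose that $r=mNc$ with $c$ a positive integer. Then $\kappa_0=-c$ by Lemma
\ref{lem:eval}. Let $S$ be the $W$-module spanned by the singular polynomials of
degree $r$. By the two preceding lemmas, the $S_N$-equivariant map
\[
g\longmapsto(g(e_1),\dots,g(e_N))
\]
embeds $S$ in the space of vectors with sum zero. That space has no proper
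nonzero $S_N$-submodule, so the map is onto. Multiplying a variable by $\zeta$
does not change the image of $g\in S$, and hence does not change $g$. Thus $S$
consists of polynomials in $y_1,\dots,y_N$, homogeneous of degree $Nc$.

Let $g_i\in S$ correspond to $Ne_i-(1,\dots,1)$. The $g_i$ span $S$, their sum
is zero, and $wg_i=g_{w(i)}$ for $w\in S_N$. Write
$\delta_j=\partial/\partial y_j$. For $j\ne i$, the only reflections in $T_j$
which can move $g_i$ are the $\sigma_{ji}^\zeta$. Since
$\sum_\zeta(x_j-\zeta x_i)^{-1}=mx_j^{m-1}/(y_j-y_i)$, the equation $T_jg_i=0$
reads
\begin{equation}\label{eq:kz}
(y_j-y_i)\,\delta_jg_i=c\,(g_i-g_j).
\end{equation}
Interchanging $i$ and $j$ gives the first of the following relations, and
substituting it in \eqref{eq:kz} gives the second:
\begin{equation}\label{eq:two}
\delta_jg_i=\delta_ig_j,\qquad (y_j\delta_j-c)\,g_i=(y_i\delta_i-c)\,g_j .
\end{equation}
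Both hold trivially for $i=j$.

Among the monomials $y^\nu$ occurring in at least one of $g_1,\dots,g_N$, choose
one for which $\sum_i|\nu_i-c|$ is least. Say it occurs in $g_l$. It is not
$(y_1\cdots y_N)^c$, because the coefficients of that monomial in the $g_i$ are
equal and have sum zero. Since $|\nu|=Nc$, there are $i,j$ with $\nu_i<c<\nu_j$.
By \eqref{eq:two}, $y^\nu$ occurs in $(y_i\delta_i-c)g_l=(y_l\delta_l-c)g_i$,
and hence in $g_i$. Then $y^\nu/y_j$ occurs in $\delta_jg_i=\delta_ig_j$, so
$y^\nu y_i/y_j$ occurs in $g_j$. This contradicts the choice of $\nu$.
\end{proof}

\subsection{Sufficiency}
Now $\kappa$ is arbitrary again.

\begin{prop}\label{prop:up}
$\Sigma_{N-1}\subset\Sigma_N$.
\end{prop}

\begin{proof}
Let $\kappa\in\Sigma_{N-1}$. Let $J_i\subset P$ be the ideal generated by the
polynomials in the variables $x_j$, $j\ne i$, which are singular for the Dunkl
operators of those $N-1$ variables. The ideals $J_i$ are nonzero, proper and
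graded, and $W$ permutes them. So $I=\bigcap_iJ_i$ is nonzero, proper, graded
and $W$-stable. By Proposition \ref{prop:equiv} it suffices to show that
$T_jf\in J_i$ for all $f\in I$ and all $i,j$.

Fix $i$. The ideal $J_i$ is stable under $\partial/\partial x_i$, and under the
Dunkl operators of the other $N-1$ variables, acting with $x_i$ as a constant.
Each $T_j$ differs from one of these operators by a linear combination of
divided differences $\alpha^{-1}(1-s)$, with $s\in W$ and with $\alpha$ equal to
$x_i$ or to some $x_i-\zeta x_l$. Now $f-sf\in I\subset J_i$. Moreover $P/J_i$
is a polynomial ring in $x_i$ over some coefficient ring, and $\alpha$ is monic
in $x_i$, so $\alpha$ is not a zero divisor in $P/J_i$. Hence
$(f-sf)/\alpha\in J_i$, as required.
\end{proof}

Define homogeneous polynomials $\phi_r$ and $f_r$ of degree $r$ by the formal
series
\[
\Phi=\prod_{j=1}^N(1-t^my_j)^{-\kappa_0}=\sum_{r\ge0}\phi_rt^r,\qquad
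F=\frac{\Phi}{1-tx_1}=\sum_{r\ge0}f_rt^r .
\]

\begin{prop}\label{prop:gen}
For $r\ge1$ we have $T_jf_r=0$ if $j>1$, and $T_1f_r=L_N(r)f_{r-1}$.
\end{prop}

\begin{proof}
Let $j>1$. The only reflections in $T_j$ which move $F$ are the
$\sigma_{j1}^\zeta$, and
\[
\sum_\zeta\frac{F-\sigma_{j1}^\zeta F}{x_j-\zeta x_1}
=-F\sum_\zeta\frac{t\zeta^{-1}}{1-t\zeta^{-1}x_j}
=F\,\frac{\partial}{\partial x_j}\log(1-t^mx_j^m).
\]
After multiplication by $\kappa_0$ this cancels $\partial F/\partial x_j$. So
$T_jF=0$.

It follows that $x_1T_1f_r=\sum_ix_iT_if_r$. Pairing the terms of \eqref{eq:T}
which contain the same reflection $\sigma_{ij}^\zeta=\sigma_{ji}^{1/\zeta}$, we
find
\[
\sum_ix_iT_i=\sum_ix_i\frac{\partial}{\partial x_i}
+\kappa_0\sum_{i<j}\sum_\zeta(1-\sigma_{ij}^\zeta)+m\sum_iK_i .
\]
Now $f_r$ is $x_1^{r\bmod m}$ times a polynomial in $y$ which is symmetric in
$y_2,\dots,y_N$. In particular $\sigma_{1j}^\zeta f_r=\zeta^r(1,j)f_r$, where
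$(1,j)$ is the transposition. Reading $(1,1)$ as the identity, we obtain
\[
x_1T_1f_r=
\begin{cases}
L_N(r)f_r&\text{if }m\nmid r,\\
L_N(r)f_r-m\kappa_0\sum_{j=1}^N(1,j)f_r&\text{if }m\mid r.
\end{cases}
\]
In the first case $\phi_r=0$. In the second case the subtracted term is the
coefficient of $t^r$ in
\[
m\kappa_0\sum_{j=1}^N\frac{\Phi}{1-t^my_j}
=t\frac{\partial\Phi}{\partial t}+mN\kappa_0\Phi ,
\]
which is $L_N(r)\phi_r$. In both cases
$x_1T_1f_r=L_N(r)(f_r-\phi_r)=L_N(r)\,x_1f_{r-1}$.
\end{proof}

\subsection{The singular set}
\begin{proof}[Proof of Theorem \ref{thm:sing}]
Let $Z_N$ be the union of the hyperplanes $L_N(r)=0$ with $r\ge1$ and
$mN\nmid r$. Since $\Sigma_0=\emptyset$, it is enough to prove that
\[
\Sigma_N=\Sigma_{N-1}\cup Z_N\qquad(N\ge1).
\]
Lemmas \ref{lem:eval} and \ref{lem:int} show that the left side is contained in
the right side. By Proposition \ref{prop:up}, only the inclusion
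$Z_N\subset\Sigma_N$ remains.

Suppose that $L_N(r)=0$ and $mN\nmid r$. By Proposition \ref{prop:gen}, every
$T_i$ annihilates $f_r$. From
$F(e_1)=(1+t+\dots+t^{m-1})(1-t^m)^{-\kappa_0-1}$ we get
\[
f_r(e_1)=\frac{(\kappa_0+1)(\kappa_0+2)\cdots(\kappa_0+l)}{l!},\qquad
l=\lfloor r/m\rfloor .
\]
So $f_r$ is a singular polynomial whenever $\kappa_0\notin\mathbb Z$. If
$m\mid r$, then $\kappa_0=-r/(mN)\notin\mathbb Z$ and we are done. If
$m\nmid r$, the equation $L_N(r)=0$ can be solved for $\kappa_r$ with $\kappa_0$
arbitrary, so the points with $\kappa_0\notin\mathbb Z$ are dense in this
hyperplane. The existence of a singular polynomial of degree $r$ is a closed
condition on $\kappa$, since it says that a matrix depending polynomially on
$\kappa$ has a nonzero kernel. It therefore holds on the whole hyperplane.
\end{proof}

For $m=1$ the theorem says that the singular values of $S_N$ are the nonintegral
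numbers $-r/n$ with $r\ge1$ and $2\le n\le N$. This is the result of \cite{DJO}
for the symmetric group, which the proof in \cite{DO} takes as an input.

\end{document}
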